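# A short proof of the limit theorems for weighted and regular multilevel estimators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giorgi, Lemaire and Pagès gave a strong law and central limit theorems for the multilevel Monte Carlo (MLMC) and multilevel Richardson–Romberg (ML2R) estimators. We give a short proof that treats both estimators together and needs no asymptotic formula for the sample size. The strong law comes out stronger: it holds as the tolerance ε → 0, with second moments only and no summability condition. Two facts used in the original ML2R central limit theorem do not follow from its stated hypotheses. We make them explicit and show by examples that neither can be dropped.

## 1. Introduction

### Previous results

MLMC is due to Heinrich [H] and Giles [G], and ML2R to Lemaire and Pagès [LP]. Central limit theorems (CLTs) for MLMC were proved by Ben Alaya and Kebaier [BK] for the Euler scheme, by Dereich and Li [DL] for Lévy-driven equations, and by Collier et al. [C] under moment conditions.

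Giorgi, Lemaire and Pagès [GLP] treat both estimators $I(\varepsilon)$ in an abstract setting, for every strong rate $\beta>0$. In the numbering of the arXiv version, their main results are:

* **Theorem 3.1.** Under an $L^p$ strong error bound ($p\ge2$) and a weak error expansion, $I(\varepsilon_k)\to I_0$ a.s. whenever $\sum_k\varepsilon_k^p<\infty$.
* **Theorems 3.2 ($\beta>1$) and 3.3 ($\beta\le1$).** The normalised error $(I(\varepsilon)-I_0)/\varepsilon$ is asymptotically normal, with explicit variance. Parts (a) concern ML2R and parts (b) concern MLMC.

Their proof first finds exact asymptotics of weighted sums and of the total sample size, in three regimes each. The strong law then uses Rosenthal's inequality, with three cases for each estimator. The CLT treats the coarse level separately and checks Lindeberg's conditions for the other levels. I know of no other proof of these statements.

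The closest later work is by Hoel and Krumscheid [HK]. They prove a CLT for the unweighted estimator, centred at its mean and allocated according to the exact level variances. They use the Lindeberg–Feller theorem with separate arguments for different rate regimes. They weaken uniform integrability, and remove it when $\beta>1$. Their theorems do not cover ML2R or the strong law.

### What is new

1. **The strong law is dominated convergence over the levels.** The moment estimates and the case analysis disappear, and so do the $L^p$ and summability hypotheses.
2. **One comparison of characteristic functions gives normality** for both estimators, all levels and all $\beta$. The variance is asymptotically a convex combination of normalised level variances, so the normalising sum never has to be evaluated.
3. **No fine asymptotics of the weights are needed.** Both arguments use only that the weights are bounded and tend to 1, which follows by evaluating one polynomial.

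The ingredients are classical. The polynomial is the one used to analyse Romberg integration [BRS]. Domination by a maximal function is a standard device in ergodic theory. Toeplitz averaging appears in [BK]. The rounding estimate (9) below appears, without weights, in [HK].

We recover Theorems 3.1, 3.2(b) and 3.3(b) of [GLP] as stated. For parts (a), we prove the CLT centred at the mean under the stated hypotheses. We obtain the printed conclusion under the two further facts that the original proof uses: the coarse step equals $\mathbf h$, and the bias satisfies (B) below. Without them, parts (a) are false (Section 8).

The complete proof occupies Sections 3–6 and uses no result of [GLP], [LP] or [HK].

## 2. Setting and statements

Fix $\mathbf h>0$ and an integer $M\ge2$, and let $\mathcal H=\{\mathbf h/n:n\ge1\}$. Let $Y_0$ and $(Y_g)_{g\in\mathcal H}$ be square integrable, with $\operatorname{Var}Y_0>0$, and put $I_0=\mathbb EY_0$. For positive constants $\alpha,\beta,V_1$, the strong and weak error assumptions are

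$$\|Y_g-Y_0\|_2^2\le V_1g^\beta\qquad(g\in\mathcal H),\tag{SE}$$

$$\mathbb EY_g-I_0=\sum_{k=1}^{n}c_kg^{\alpha k}+o(g^{\alpha n})\qquad(g\to0).\tag{WE$_n$}$$

As in [GLP], the calibration presupposes $c_1\ne0$ for MLMC, and $\tilde c=\lim|c_k|^{1/k}\in(0,\infty)$ for ML2R. Put $\rho=M^{-\alpha}$.

### The estimators

Given a coarse step $h\in\mathcal H$ and a depth $R$, let

$$h_j=hM^{1-j},\qquad \Delta_1=Y_h,\qquad \Delta_j=Y_{h_j}-Y_{h_{j-1}}\quad(j\ge2).$$

As in [GLP], we fix one array $(Y^{(j),k})_{j,k\ge1}$ of independent copies of the family $Y$, used for all $\varepsilon$. Let $\Delta_{j,k}$ be $\Delta_j$ computed from $Y^{(j),k}$. The estimator and its bias are

$$I(\varepsilon)=\sum_{j=1}^R\frac{W_j}{N_j}\sum_{k=1}^{N_j}\Delta_{j,k},\qquad \mu(\varepsilon)=\mathbb EI(\varepsilon)-I_0 .$$

For MLMC, $W_j=1$. For ML2R, $W_j=\sum_{r=j}^Rw_r$, where

$$\sum_{r=1}^Rw_r=1,\qquad \sum_{r=1}^Rw_r\rho^{k(r-1)}=0\quad(1\le k<R).\tag{1}$$

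We set $W_j=0$ for $j>R$. Levels with $W_j=0$ are omitted from the estimator.

### The parameters

The following are the parameters of Tables 1 and 2 of [GLP], rewritten. The appendix checks the translation.

Let $V=V_1(1+M^{\beta/2})^2$ and

$$s_1=\sqrt{\operatorname{Var}Y_0}+\sqrt{V_1h^\beta},\quad \kappa_1=1,\qquad s_j=\sqrt{Vh_j^\beta},\quad \kappa_j=M^{j-1}+M^{j-2}\quad(j\ge2).$$

Here $\kappa_j$ is the relative cost of level $j$. By (SE), $\operatorname{Var}\Delta_1\le s_1^2$, and $\|\Delta_j\|_2\le s_j$ for $j\ge2$. Put

$$u_j=s_j\sqrt{\kappa_j},\qquad v_j=\operatorname{Var}(\Delta_j)/s_j^2\in[0,1],\qquad S=\sum_{j\le R}|W_j|u_j .$$

The sequence $(u_j)_{j\ge2}$ is geometric with ratio $M^{(1-\beta)/2}$. The sample sizes are

$$N_j=\lceil\nu_j\rceil,\qquad \nu_j=\frac{\lambda S\,|W_j|\,s_j}{\varepsilon^2\sqrt{\kappa_j}} .\tag{2}$$

For small $\varepsilon$, the parameters $\lambda,R,h$ are as follows.

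**MLMC.** Here $\lambda=1+\frac1{2\alpha}$, $h=\mathbf h$, and $R$ is determined by

$$\frac{M^{-\alpha}}{\sqrt{1+2\alpha}}<\frac{|c_1|h_R^\alpha}{\varepsilon}\le\frac1{\sqrt{1+2\alpha}} .\tag{3}$$

**ML2R.** Here $\lambda=1+\frac1{2\alpha R}$. With $B_R(g)=(\tilde cg^\alpha)^R\rho^{R(R-1)/2}$, the depth is determined by

$$B_R(\mathbf h)\le\frac{\varepsilon}{\sqrt{1+4\alpha}}<B_{R-1}(\mathbf h),\tag{4}$$

and $h$ is the largest element of $\mathcal H$ such that

$$\sqrt{1+2\alpha R}\;B_R(h)\le\varepsilon .\tag{5}$$

In both cases $R\to\infty$ as $\varepsilon\to0$. For ML2R, (4) gives $B_R(\mathbf h/2)\le2^{-\alpha R}\varepsilon$, so $h\in\{\mathbf h,\mathbf h/2\}$ for small $\varepsilon$. **In the proofs we therefore let $\varepsilon\to0$ with $h$ fixed.** Then $\Delta_{j,k},s_j,u_j,v_j$ do not depend on $\varepsilon$.

### Results

**Theorem 1 (strong law).** *Assume (SE). For both estimators, almost surely, $I(\varepsilon)\to I_0$ as $\varepsilon\to0$.*

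This contains [GLP, Theorem 3.1], whose $L^p$ hypothesis implies (SE).

Let $Z(g)=(g/M)^{-\beta/2}(Y_{g/M}-Y_g)$. The hypotheses of [GLP, Theorems 3.2 and 3.3], which we call **(H)**, are:

* (SE) holds, and $(Z(g)^2)_{g\in\mathcal H}$ is uniformly integrable.
* If $\beta\le1$, then $\|Z(g)\|_2^2\to v_\infty$ as $g\to0$, and $2\alpha\ge\beta$ (as their variance formula presupposes).
* For ML2R, (WE$_n$) holds for all $n$.
* For MLMC, (WE$_1$) holds, and $2\alpha>\beta$ if $\beta<1$.

Define

$$\sigma^2(h)=\begin{cases}\displaystyle\sum_{j\ge1}u_jv_j\Big/\sum_{j\ge1}u_j,&\beta>1,\\[2ex] \big(v_\infty-c_1^2(1-M^{\beta/2})^2\,\mathbf 1_{\{2\alpha=\beta\}}\big)\big/V,&\beta\le1.\end{cases}$$

For $\beta>1$, $\sigma^2(\mathbf h)$ is the constant $\sigma_1^2+\sigma_2^2$ of [GLP] (see the appendix). For $\beta\le1$, it is their $\sigma^2$.

**Theorem 2 (CLT).** *Assume (H).*

*(i) For both estimators, as $\varepsilon\to0$ with $h(\varepsilon)=h$,*
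$$\frac{I(\varepsilon)-\mathbb EI(\varepsilon)}{\varepsilon}\Rightarrow\mathcal N\big(0,\sigma^2(h)/\lambda_0\big),\qquad\lambda_0=\lim_{\varepsilon\to0}\lambda .$$

*(ii) For MLMC, there are numbers $m(\varepsilon)$ with $\frac{M^{-\alpha}}{\sqrt{1+2\alpha}}\le|m(\varepsilon)|\le\frac1{\sqrt{1+2\alpha}}$ such that, as $\varepsilon\to0$,*
$$\frac{I(\varepsilon)-I_0}{\varepsilon}-m(\varepsilon)\Rightarrow\mathcal N\Big(0,\frac{2\alpha}{2\alpha+1}\,\sigma^2(\mathbf h)\Big).$$

*(iii) For ML2R, as $\varepsilon\to0$ with $h(\varepsilon)=h$, the convergence*
$$\frac{I(\varepsilon)-I_0}{\varepsilon}\Rightarrow\mathcal N\big(0,\sigma^2(h)\big)$$
*holds if and only if $\mu(\varepsilon)=o(\varepsilon)$. This is the case if*
$$|\mu(\varepsilon)|=o(\sqrt R)\,B_R(h).\tag{B}$$
*In turn, (B) holds if*
$$K_R:=\sup_{g\in\mathcal H}\frac{\big|\mathbb EY_g-I_0-\sum_{k<R}c_kg^{\alpha k}\big|}{(\tilde cg^\alpha)^R}=o(\sqrt R).\tag{U}$$

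The restriction $h(\varepsilon)=h$ is vacuous for MLMC. It can also be dropped when $\beta\le1$, since $\sigma^2$ then does not depend on $h$.

Condition (B) is what [GLP, §4.2] uses. There the bias is replaced by its leading term $|c_R|\tilde c^{-R}B_R(\mathbf h)$, and $|c_R|\tilde c^{-R}/\sqrt R$ is taken to tend to 0.

## 3. The weights

**Lemma 3.** *We have $W_1=1$, the $W_j$ are bounded uniformly in $j$ and $R$, and $W_j\to1$ for each fixed $j$ as $R\to\infty$.*

*Proof.* Only ML2R needs proof. The equations (1) say that $P(x)=\sum_rw_rx^{r-1}$ equals $1$ at $x=1$ and vanishes at $\rho,\dots,\rho^{R-1}$. This determines $P$, whose coefficients therefore alternate in sign:

$$P(x)=\prod_{k=1}^{R-1}\frac{x-\rho^k}{1-\rho^k},\qquad \sum_{r=1}^R|w_r|x^{r-1}=\prod_{k=1}^{R-1}\frac{x+\rho^k}{1-\rho^k}.\tag{6}$$

Taking $x=\frac12$ gives
$$\sum_r|w_r|2^{R-r}\le C_0:=\prod_{k\ge1}\frac{1+2\rho^k}{1-\rho^k}<\infty .$$
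Hence $|1-W_j|=\big|\sum_{r<j}w_r\big|\le C_02^{j-R}$ for $j\le R$. ∎

In particular $S\ge u_1$. So (2) shows that $N_j\to\infty$ for each fixed $j$.

## 4. Proof of the strong law

Let $A_j(n)=\frac1n\sum_{k\le n}\Delta_{j,k}$ and $A_j^*=\sup_n|A_j(n)|$. Averages of i.i.d. variables form a backward martingale, so Doob's $L^2$ inequality gives $\|A_j^*\|_2\le2\|\Delta_j\|_2$. By (SE) these bounds are summable in $j$. Hence $\sum_jA_j^*<\infty$ almost surely.

Now consider
$$I(\varepsilon)=\sum_{j}W_j\,A_j(N_j).$$
By Lemma 3 and the ordinary strong law, almost surely the $j$th term tends to $\mathbb E\Delta_j$ for every $j$. It is bounded by a constant times $A_j^*$. Dominated convergence for series gives
$$I(\varepsilon)\to\sum_{j\ge1}\mathbb E\Delta_j=\lim_j\mathbb EY_{h_j}=I_0 .\qquad∎$$

## 5. Proof of Theorem 2(i)

Let $X_j=(\Delta_j-\mathbb E\Delta_j)/s_j$, with corresponding copies $X_{j,k}$. It has mean $0$ and variance $v_j\le1$. For $j\ge2$, it is $Z(h_{j-1})/\sqrt V$ minus its mean, and that mean lies in $[-1,1]$. So $(X_j^2)_{j\ge1}$ is uniformly integrable. We have

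$$T:=\frac{I(\varepsilon)-\mathbb EI(\varepsilon)}\varepsilon=\sum_j\sum_{k\le N_j}a_jX_{j,k},\qquad a_j=\frac{W_js_j}{\varepsilon N_j}.$$

Introduce the probability vector $p_j=|W_j|u_j/S$ and the number $\delta=\varepsilon M^{R/2}/S$. Since $N_j\ge\nu_j$, $\lambda\ge1$ and $\kappa_j\le M^j$, formula (2) gives

$$|a_j|\le\frac{\varepsilon\sqrt{\kappa_j}}{\lambda S}\le\delta,\qquad N_ja_j^2=\frac{p_j}{\lambda}\,\frac{\nu_j}{N_j}\le p_j .\tag{7}$$

**Step 1: $\delta\to0$.** For ML2R this is immediate, because $S\ge u_1$ and (4) gives $\varepsilon\le M^{-\alpha R^2/2+O(R)}$.

For MLMC, (3) gives $\varepsilon=O(M^{-\alpha R})$, so
$$\delta=O\big(M^{(\beta/2-\alpha)R}\,p_R\big).$$
This tends to $0$ if $2\alpha>\beta$. Since (SE) and $c_1\ne0$ force $2\alpha\ge\beta$, the only other case allowed by (H) is $2\alpha=\beta\ge1$. Then $p_2\ge\dots\ge p_R$, so $p_R\le1/(R-1)\to0$.

**Step 2: comparison with a Gaussian.** We use the Taylor bounds $|e^{iy}-1-iy+y^2/2|\le\min(y^2,|y|^3)$ for real $y$, and $|e^{-y}-1+y|\le y^2/2$ for $y\ge0$. They give
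$$\big|\mathbb Ee^{ixX_j}-e^{-v_jx^2/2}\big|\le x^2\omega_j(|x|),\qquad \omega_j(y):=\mathbb E\big[X_j^2\min(1,y|X_j|)\big]+y^2 .$$
For every $L>0$ we have $\omega_j(y)\le Ly+\mathbb E[X_j^2;|X_j|>L]+y^2$. By uniform integrability, $\sup_j\omega_j(y)\to0$ as $y\to0$.

For numbers in the closed unit disc, $|\prod z_i-\prod z_i'|\le\sum|z_i-z_i'|$. Since $\operatorname{Var}T=\sum_jN_ja_j^2v_j$, independence and (7) give, for every real $t$,

$$\Big|\mathbb Ee^{itT}-e^{-t^2\operatorname{Var}(T)/2}\Big|\le t^2\sum_jp_j\,\omega_j(|t|\delta)\longrightarrow0 .\tag{8}$$

**Step 3: the variance.** By (7), (2) and $0\le1-\nu_j/N_j\le1/\nu_j$,

$$0\le\frac1\lambda\sum_jp_jv_j-\operatorname{Var}T\le\sum_{j:\,p_j>0}\frac{p_j}{\nu_j}\le\frac{\varepsilon^2}{S^2}\sum_{j\le R}\kappa_j\le2\delta^2 .\tag{9}$$

It remains to show that the average
$$\sum_jp_jv_j=\frac{\sum_j|W_j|u_jv_j}{\sum_j|W_j|u_j}$$
tends to $\sigma^2(h)$.

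If $\beta>1$, then $\sum_ju_j<\infty$. The claim follows from Lemma 3 and dominated convergence.

If $\beta\le1$, then $\sum_ju_j=\infty$. By Lemma 3 and Fatou's lemma $S\to\infty$, so $p_j\to0$ for each fixed $j$. By (WE$_1$),
$$\mathbb EZ(g)=\big(c_1(1-M^\alpha)+o(1)\big)(g/M)^{\alpha-\beta/2},$$
so $v_j=\operatorname{Var}Z(h_{j-1})/V\to\sigma^2(h)$ as $j\to\infty$. The mass that $p$ gives to any fixed finite set tends to $0$, so $\sum_jp_jv_j$ has the same limit.

Thus $\operatorname{Var}T\to\sigma^2(h)/\lambda_0$. Now (8) and Lévy's continuity theorem prove (i), including the case $\sigma^2(h)=0$. ∎

## 6. The bias: proof of Theorem 2(ii) and (iii)

We have $(I(\varepsilon)-I_0)/\varepsilon=T+\mu/\varepsilon$.

**MLMC.** For small $\varepsilon$ put $m(\varepsilon)=c_1h_R^\alpha/\varepsilon$. The required bounds are (3). For the remaining $\varepsilon$, choose any value within the bounds. By (WE$_1$),
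$$\mu/\varepsilon=(\mathbb EY_{h_R}-I_0)/\varepsilon=m(\varepsilon)+o(1).$$
So (ii) follows from (i).

**ML2R.** Here $\lambda_0=1$. If $\mu/\varepsilon\to0$, the convergence follows from (i). Conversely, suppose that $T$ and $T+\mu/\varepsilon$ have the same limit law. Then $\mu/\varepsilon$ is bounded, by tightness. Translation by any of its limit points preserves that law, so $\mu/\varepsilon\to0$.

By (5), condition (B) implies $\mu=o(\varepsilon)$.

Finally, summation by parts gives $\mu=\sum_rw_r(\mathbb EY_{h_r}-I_0)$. By (1), the terms $c_kh_r^{\alpha k}$ with $k<R$ cancel in this sum. So (6) at $x=\rho^R$ gives

$$|\mu|\le K_R(\tilde ch^\alpha)^R\sum_r|w_r|\rho^{R(r-1)}=K_RB_R(h)\prod_{k=1}^{R-1}\frac{1+\rho^{R-k}}{1-\rho^k}\le C_0K_RB_R(h).\tag{10}$$

Hence (U) implies (B). ∎

## 7. Two complements

**Fresh samples.** The conclusion of [GLP, Theorem 3.1] also holds if new samples are drawn for each $\varepsilon_k$, with any dependence between runs. Its hypotheses are $Y_0\in L^p$ and $\|Y_g-Y_0\|_p\le Cg^{\beta/2}$, which give $\sup_j\|X_j\|_p<\infty$.

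For independent centred variables and $p\ge2$, the Marcinkiewicz–Zygmund and Minkowski inequalities give $\|\sum\xi_i\|_p^2\le C_p\sum\|\xi_i\|_p^2$. By (7), $\|T\|_p^2\le C_p\sup_j\|X_j\|_p^2$. So $\sum_k\varepsilon_k^p<\infty$ implies
$$\sum_k\mathbb E|I(\varepsilon_k)-\mathbb EI(\varepsilon_k)|^p<\infty .$$
Also $\mathbb EI(\varepsilon)=\sum_jW_j\mathbb E\Delta_j\to I_0$ by dominated convergence. Hence $I(\varepsilon_k)\to I_0$ a.s.

**Uniform integrability is not needed when $\beta>1$.** It was used only to pass to the limit in (8). When $\beta>1$, we have $p_j\le Cu_j$ with $\sum_j u_j<\infty$. Also $\omega_j(y)\le1+y^2$, and $\omega_j(y)\to0$ as $y\to0$ for each $j$. So the limit in (8) follows by dominated convergence. This extends the corresponding observation of [HK] to ML2R.

## 8. The qualifications for ML2R cannot be dropped

Take $\alpha=1$, $M=2$, $\mathbf h=\frac12$, $V_1=4$ and $\beta\in\{1,2\}$. Let $Y_0$ be standard normal, and let
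$$Y_g=Y_0+\sum_{k\ge1}c_kg^k,$$
where either $c_k=1$, or $c_k=\gamma\sqrt k$ with $0<\gamma\le\frac12$. Then $\tilde c=1$ and $|Y_g-Y_0|\le2g$. Also $Z(g)$ is deterministic, bounded and convergent. So (H) holds.

The bias is $\mu=\sum_{k\ge R}c_kh^kP(\rho^k)$. By (6), all terms have the same sign, and $|P(\rho^R)|=\rho^{R(R-1)/2}$. Therefore

$$|\mu|\ge c_RB_R(h).\tag{11}$$

Consider the tolerances
$$\varepsilon_R=\sqrt{1+2R}\,B_R(\mathbf h),\qquad \varepsilon_R'=\sqrt5\,B_R(\mathbf h).$$
For large $R$, both have depth $R$ by (4). By (5), $h(\varepsilon_R)=\mathbf h$ and $h(\varepsilon'_R)=\mathbf h/2$.

In particular, [GLP, Proposition 4.1], which asserts $h(\varepsilon)=\mathbf h$ for all small $\varepsilon$, fails for ML2R. The factor $\big(\frac{1+2\alpha R}{1+4\alpha}\big)^{1/(2\alpha R)}$ in its proof tends to $1$ from above, not from below.

**A bias condition is needed.** Take $c_k=\gamma\sqrt k$. Along $\varepsilon_R$ we have $h=\mathbf h$, and (11) gives
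$$|\mu|/\varepsilon\ge\gamma\sqrt{R/(1+2R)}\not\to0 .$$
By Theorem 2(iii), the printed conclusions of Theorems 3.2(a) and 3.3(a) fail, for $\beta=2$ and $\beta=1$ respectively.

**For $\beta>1$, the coarse step matters.** Take $c_k=1$ and $\beta=2$. Then $K_R\le2$, so (U) holds. Since $v_j=0$ for $j\ge2$,
$$\sigma^2(h)=\frac1{(1+2h)(1+c'h)}$$
for a constant $c'>0$. By Theorem 2(iii), $(I(\varepsilon)-I_0)/\varepsilon$ has different limit laws along $\varepsilon_R$ and $\varepsilon'_R$.

Forcing $h=\mathbf h$ in place of (5) does not rescue this example. The proof of Theorem 2(i) still applies, but (11) then gives $|\mu|/\varepsilon\ge1/\sqrt5$ along $\varepsilon_R'$.

## Appendix: translation of the notation of [GLP]

Put $s=\sqrt{\operatorname{Var}Y_0}$. The constants of [GLP] are
$$\theta=\frac{\sqrt{V_1}}s,\qquad \underline C=\frac{1+M^{\beta/2}}{\sqrt{1+M^{-1}}},\qquad \bar C=(1+M^{\beta/2})\sqrt{1+M^{-1}} .$$

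**Sample sizes.** We have $s_1=u_1=s(1+\theta h^{\beta/2})$ and, for $j\ge2$,
$$\frac{s_j}{\sqrt{\kappa_j}}=s\theta h^{\beta/2}\underline C\,M^{-\frac{1+\beta}2(j-1)},\qquad u_j=s\theta h^{\beta/2}\bar C\,M^{\frac{1-\beta}2(j-1)} .$$
Their tables therefore read $q_j=\mu^*|W_j|s_j/(s\sqrt{\kappa_j})$ and $N=\lambda sS/(\mu^*\varepsilon^2)$. The normalising constant $\mu^*$ cancels in $Nq_j=\nu_j$, which is (2).

**Depth and step.** For MLMC, their depth is the ceiling of the solution $x$ of
$$\sqrt{1+2\alpha}\,|c_1|(\mathbf hM^{1-x})^\alpha=\varepsilon .$$
This gives (3), and their formula for $h$ then returns $\mathbf h$.

For ML2R, their depth is the ceiling of the positive solution of $\sqrt{1+4\alpha}\,B_x(\mathbf h)=\varepsilon$, which gives (4). Their step is
$$\mathbf h\Big/\Big\lceil\big(\sqrt{1+2\alpha R}\,B_R(\mathbf h)/\varepsilon\big)^{1/(\alpha R)}\Big\rceil,$$
which is the largest solution of (5) in $\mathcal H$.

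**Variance.** Let $\beta>1$ and $h=\mathbf h$, and write $Z_j=Z(h_{j-1})$. Their constant $\Sigma$ is $\sum_ju_j/s$. Since $V=V_1\underline C\bar C$,
$$\frac{u_1v_1}{s\Sigma}=\frac{\operatorname{Var}Y_{\mathbf h}}{\Sigma\, s^2(1+\theta\mathbf h^{\beta/2})},\qquad \sum_{j\ge2}\frac{u_jv_j}{s\Sigma}=\frac{\mathbf h^{\beta/2}\sum_{j\ge2}M^{\frac{1-\beta}2(j-1)}\operatorname{Var}Z_j}{\Sigma\, s\sqrt{V_1}\,\underline C}.$$
These are their $\sigma_1^2$ and $\sigma_2^2$.
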